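\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The optimal order of bifurcation functions on a period annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fran\c coise, Gavrilov and Xiao proved that, when the Bautin ideal is polynomially generated, all bifurcation functions of a period annulus are obtained at a bounded order of perturbation. We determine this bound. For $n$ parameters and generators of degree at most $D$, its optimal value for complex perturbations is exactly $D^n$. For real perturbations the bound $D^n$ is false: the optimal value is at most $(2D-1)^n$, and at least $(5D/4)^n$ when $n$ and $D$ are large. The upper bounds need polynomial generators only up to integral closure.
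\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bifurcation functions on a period annulus}

Let $X_\lambda$, $\lambda\in\R^n$, be an analytic family of plane vector fields, and let $\Pi$ be a period annulus of $X_{\lambda_0}$. On a cross-section with coordinate $h$, the first return map minus the identity is the displacement function
$$
F(h,\lambda)=\sum_{j\ge0}F_j(\lambda)(h-h_0)^j .
$$
The germs $F_j$ at $\lambda_0$ generate the Bautin ideal, which we assume to be non-zero. Along a one-parameter deformation $\lambda(\varepsilon)$ which destroys the annulus, we have
$$
F(h,\lambda(\varepsilon))=\varepsilon^kM_k(h)+O(\varepsilon^{k+1}),\qquad M_k\neq0 .
$$
The function $M_k$ is the bifurcation (or Melnikov) function of the deformation, and $k$ is its order. If the cyclicity of $\Pi$ is finite, it is attained along such a deformation \cite{Gav}, and so it is controlled by the zeros of the bifurcation functions. To list all these functions, as Iliev did in the quadratic case \cite{Iliev}, one has to know at which order the computation may stop.

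\subsection{Arcs and Iliev numbers}

Let $\K=\R$ or $\C$. Let $I=(v_1,\dots,v_N)$ be a non-zero ideal of germs of $\K$-analytic functions vanishing at $\lambda_0\in\K^n$, and put $v=(v_1,\dots,v_N)$. The blow-up $B$ of $I$ is the closure of the graph of $\lambda\mapsto[v(\lambda)]$ in $(\C^n,\lambda_0)\times\mathbb P^{N-1}$. Its fibre over $\lambda_0$ is a projective variety $E_{\lambda_0}$.

A \emph{$\K$-arc} is a convergent series $\lambda(\varepsilon)$ with coefficients in $\K$ such that $\lambda(0)=\lambda_0$ and
$$
v(\lambda(\varepsilon))=\varepsilon^kp+O(\varepsilon^{k+1})\quad\text{for some }k\ge1\text{ and }p\in\K^N\setminus\{0\}.
$$
We call $k$ the \emph{order}, $p$ the \emph{leading vector} and $P=[p]\in E_{\lambda_0}$ the \emph{center} of the arc.

\begin{definition}
If $P$ is the center of a $\K$-arc, its Iliev number $k_P^\K$ is the least order of such an arc. We denote by $K_\K(n,D)$ the supremum of $k^\K_P$ over all $\lambda_0$, all $P$, and all ideals generated by polynomials of degree at most $D$ in $\K[\lambda_1,\dots,\lambda_n]$.
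\end{definition}

Fran\c coise, Gavrilov and Xiao \cite{FGX} identified the projectivized bifurcation functions with the points of $E_{\lambda_0}$, for $I$ the Bautin ideal. Their finiteness theorem \cite[Theorem 2]{FGX} says that $k_{max}=\sup_{\lambda_0,P}k_P^\C$ is finite for each polynomial ideal. The proof goes through a resolution of singularities and gives no explicit bound.

\subsection{Statement of the results}

We work under the following hypothesis. For $m=N$ it says that $I$ is polynomially generated.
\begin{itemize}
\item[(H)] The first $m$ generators $v_1,\dots,v_m$ are polynomials. The others satisfy $|v_j|\le C\max_{i\le m}|v_i|$ in a complex neighbourhood of $\lambda_0$.
\end{itemize}

\begin{theorem}\label{complex}
Assume \textup{(H)}, with $\deg v_j\le D_j$ and $D_1\ge\dots\ge D_m\ge1$. Put $\ell=1+\dim E_{\lambda_0}$. Then $\ell\le\min(n,m)$, and for every $P\in E_{\lambda_0}$
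$$
k_P^\C\le D_1D_2\cdots D_\ell .
$$
For every $\ell\le n$ and all $D_1\ge\dots\ge D_\ell\ge 1$, equality occurs for some ideal. In particular
$$
K_\C(n,D)=D^n .
$$
\end{theorem}

Hilbert's problem concerns real deformations, and a complex arc of small order need not have a real counterpart. Real arcs satisfy a bound with the same growth in $D$.

\begin{theorem}\label{real}
Assume \textup{(H)}, with real generators and $\deg v_j\le D$ for $j\le m$. The leading vector of any real arc is also the leading vector of a real arc of order at most
$$
R(n,D)=\max_{1\le s\le n}\binom ns D^s(D-1)^{n-s}.
$$
In particular
$$
D^n\le K_\R(n,D)\le R(n,D)\le\min\Big\{\binom{n}{\lfloor n/2\rfloor}D^n,\ (2D-1)^n\Big\}.
$$
\end{theorem}

It is natural to expect that $K_\R(n,D)=D^n$ as well. This is false, and a factor exponential in $n$ is really needed.

\begin{theorem}\label{lower}
For every $\gamma$ with $1\le\gamma<2^{1/3}$ there are $n_0$ and $D_0$ such that
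$$
K_\R(n,D)\ge(\gamma D)^n\qquad\text{for all } n\ge n_0,\ D\ge D_0 .
$$
Moreover $K_\R(21,D)>D^{21}$ for all large $D$.
\end{theorem}

All the examples are Bautin ideals of polynomial families of polynomial vector fields (Proposition \ref{model}).

\subsection{Earlier work}

Explicit orders have been computed for particular families, notably the quadratic one \cite{Iliev,BGG,FGX}. We know of no earlier explicit bound for the Iliev numbers of a general ideal.

The method of Theorem \ref{complex}, cutting down to a curve and applying B\'ezout's theorem, is classical. Lehmkuhl and Lickteig \cite{LL} used it for approximations of tensors, and Jelonek and Kurdyka \cite{JK} used it to reach the points where a polynomial map is not proper. Over $\R$, the effective curve selection lemmas of \cite{JK} and of Basu and Roy \cite{BR} give curves of degree $D^{O(n^2)}$ and $O(D)^{4n+3}$ respectively, for data of degree $D$ in $n$ variables.

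The proof of Theorem \ref{real} adapts the count of critical points in Koll\'ar's effective \L ojasiewicz inequality \cite{Kol}. Example \ref{chain} is the standard example recalled there. Koll\'ar asks whether the binomial factor in his inequality can be removed, and Theorem \ref{lower} answers the analogous question for Iliev numbers. The idea of replacing a Bautin ideal by its integral closure, as in (H), is due to Hauser, Risler and Teissier \cite{HRT}.

\subsection{Plan of the paper}

Section \ref{sec2} is algebro-geometric and contains the proofs of Theorems \ref{complex} and \ref{real}. Section \ref{sec3} translates them into statements on bifurcation functions. In Section \ref{sec4} we construct the real examples of Theorem \ref{lower}.

\section{Blow-up of an ideal and the order of its arcs}\label{sec2}

We take $\lambda_0=0$. The order in $\varepsilon$ of a Laurent series is denoted by $\nu$.

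\subsection{A chart of the blow-up}

Assume (H). The fibre $E_0$ does not meet the linear space where the first $m$ homogeneous coordinates vanish. The projection $E_0\to\mathbb P^{m-1}$ on these coordinates is therefore defined everywhere. Its fibres are both projective and affine, hence finite. Thus $\dim E_0\le m-1$.

Fix $P=[p]\in E_0$, and renumber $v_1,\dots,v_m$ so that $p_1\ne0$. Near $P$ the blow-up $B$ is an analytic set of pure dimension $n$ in the space with coordinates
$$
\lambda,\qquad \xi_j=\frac{v_j}{v_1}-\frac{p_j}{p_1}\quad(2\le j\le N),
$$
and $P$ is the origin. The set $H=B\cap\{v_1=0\}$ has pure dimension $n-1$, and $B\setminus H$ is a graph over an open subset of $\C^n$. Near $P$ we have $E_0\subset H$. As $P$ is arbitrary, $\dim E_0\le n-1$. Finally, the finiteness of the projection says that
\begin{equation}\label{isolated}
P\text{ is an isolated point of }B\cap\{\lambda=0,\ \xi_2=\dots=\xi_m=0\}.
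\end{equation}

\subsection{Complex arcs}

\begin{proof}[Proof of the upper bound in Theorem \ref{complex}]
We have just seen that $\ell\le\min(n,m)$. Let $\delta_1,\dots,\delta_m$ be the numbers $D_j$ after the renumbering. We may suppose $\delta_2\ge\dots\ge\delta_m$. Clearly $\delta_1\cdots\delta_\ell\le D_1\cdots D_\ell$.

We cut the germ $(H,P)$ down to a point in two steps. An irreducible germ in $B$ of dimension greater than $\ell-1$ is not contained in $E_0$, so a general linear form in $\lambda$ does not vanish identically on it. Hence there are $n-\ell$ linear forms in $\lambda$ whose common zero set on $(H,P)$ has dimension at most $\ell-1$.

Next, by (\ref{isolated}), a general linear form in $\lambda,\xi_2,\dots,\xi_m$ does not vanish identically on a given germ of positive dimension in $(B,P)$. So $\ell-1$ such forms $g_2,\dots,g_\ell$ cut the previous set down to $P$. By Gaussian elimination we may assume that $g_j$ does not involve $\xi_2,\dots,\xi_{j-1}$.

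Let $\Gamma$ be the germ at $P$ of the zero set on $B$ of these $n-1$ forms. It has dimension at least one, and $\Gamma\cap\{v_1=0\}=\{P\}$. Thus $\Gamma$ is a curve with no branch in $H$. Choose an injective parameterization of one branch, such that $v_1=\varepsilon^k$. Its projection $\lambda(\varepsilon)$ is an arc of order $k$ with center $P$.

For small $t\ne0$, the $k$ roots of $\varepsilon^k=t$ give $k$ distinct points $\lambda(\varepsilon)\in\C^n$. They are solutions of the system formed by $v_1=t$, the $n-\ell$ linear equations, and the equations $g_j=0$ in which each $\xi_i$ is replaced by $v_i/t-p_i/p_1$. They are isolated solutions, because $B\setminus H$ is a graph and $\Gamma\cap\{v_1=t\}$ is finite. After this substitution $g_j$ is a polynomial in $\lambda$ of degree at most $\delta_j$.

By B\'ezout's inequality, $n$ polynomial equations in $\C^n$ have no more isolated solutions than the product of their degrees \cite[Example 12.3.1]{Ful}. Therefore $k\le\delta_1\cdots\delta_\ell$.
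\end{proof}

The next example completes the proof of Theorem \ref{complex}. It also gives $K_\R(n,D)\ge D^n$.

\begin{example}\label{chain}
Let $\ell\le n$ and
$$
v_1=\lambda_\ell^{D_1},\qquad v_j=\lambda_j-\lambda_{j-1}^{D_j}\quad(2\le j\le\ell).
$$
These polynomials define a finite map germ $(\C^\ell,0)\to(\C^\ell,0)$, so $E_0=\mathbb P^{\ell-1}$. The point $P=[1:0:\dots:0]$ is the center of a real arc with $\lambda_1=\varepsilon$ and $v_2=\dots=v_\ell=0$.

Along any arc with center $P$ we have $\nu(v_j)>\nu(\lambda_\ell)$ for $j\ge2$. By descending induction on $j$, we get $\nu(\lambda_j)=D_j\,\nu(\lambda_{j-1})$ and $\nu(\lambda_{j-1})\le\nu(\lambda_\ell)$. The order of the arc is thus $D_1\cdots D_\ell\,\nu(\lambda_1)$, and $k_P^\C=k_P^\R=D_1\cdots D_\ell$.
\end{example}

Over $\R$ there is no bound in terms of $D$ and $\ell$ alone.

\begin{example}
Let $D$ be even, $v_1=\lambda_n^D$ and $v_2=\sum_{j=2}^n(\lambda_j-\lambda_{j-1}^{D/2})^2$. For $P=[1:0]$, Theorem \ref{complex} gives $k_P^\C\le D^2$. Along a real arc the squares cannot cancel, and the argument of Example \ref{chain} gives $k_P^\R=D(D/2)^{n-1}$.
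\end{example}

\subsection{Real arcs}

A general curve through $P$ may have no real branch. We produce a real branch by solving a minimization problem.

We use Bertini's theorem and the following count, see \cite[Theorem 2.2]{NR} or \cite{Kol}. Let $1\le s\le n$, and take $s+1$ general complex polynomials of degree $D$ in $n$ variables. Then the first $s$ have independent differentials along their common zero set, and the last one has exactly
\begin{equation}\label{count}
\binom nsD^s(D-1)^{n-s}
\end{equation}
critical points on this set.

\begin{proof}[Proof of Theorem \ref{real}]
Let $\alpha$ be a real arc with leading vector $p$ and center $P$. After an invertible linear change of the generators preserving (H) and the degree bound, we have $p=(1,0,\dots,0)$, so that $\xi_j=v_j/v_1$. By (\ref{isolated}) there is $\delta>0$ such that $P$ is the only point of $B$ in the box $|\lambda_i|\le\delta$, $|\xi_j|\le\delta$ at which $\lambda=0$ and $\xi_2=\dots=\xi_m=0$.

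\emph{Step 1: general position.} Consider tuples $(f_0,\dots,f_r)$ of complex polynomials of degree at most $D$, where $r=2(n+m-1)$. For a non-empty set $S\subset\{1,\dots,r\}$ put
$$
V_S=\{f_0=0,\ f_i=f_j\text{ for all }i,j\in S\}.
$$
There is a non-empty Zariski open set $\mathcal G$ of tuples with the following properties. If $|S|>n$, then $V_S$ is empty. If $|S|=s\le n$, then $V_S$ is cut out transversally by its $s$ equations, and the common restriction to $V_S$ of the $f_i$, $i\in S$, has at most (\ref{count}) critical points.

For $t\neq0$ let $\bar f_0^t=v_1/t-1$, and let $\bar f_1^t,\dots,\bar f_r^t$ be the polynomials $\pm\lambda_i$ $(1\le i\le n)$ and $\pm v_j/t$ $(2\le j\le m)$. Choose real polynomials $g_i$ of degree at most $D$ with $(\bar f_i^1+g_i)_i\in\mathcal G$, and set
$$
f_i^t=\bar f_i^t+tg_i .
$$
This tuple depends rationally on $t$ and lies in $\mathcal G$ for $t=1$. It therefore lies in $\mathcal G$ for all small complex $t\ne0$.

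\emph{Step 2: minimization.} For small $t>0$ consider the compact set
$$
T_t=\{\lambda\in\R^n:\ f_0^t=0,\ \ |\lambda_i|\le\delta\ (1\le i\le n),\ \ |v_j|\le\delta v_1\ (2\le j\le N)\}
$$
and the function $\Psi_t=\max_{i\ge1}f_i^t$. On $T_t$ we have $v_1=t(1+O(t))$, and hence
$$
\Psi_t=\max\big(|\lambda_1|,\dots,|\lambda_n|,|\xi_2|,\dots,|\xi_m|\big)+O(t).
$$
Along $\alpha$, for $\varepsilon>0$, the function $f_0^t$ changes sign between the points where $v_1=t/2$ and $v_1=2t$. This gives a point of $T_t$ at which $\Psi_t=o(1)$ as $t\to0$.

Let $\lambda^t$ minimize $\Psi_t$ on $T_t$. At this point $\lambda$ and $\xi_2,\dots,\xi_m$ tend to $0$ with $t$. By the choice of $\delta$, all the $\xi_j$ tend to $0$. In particular the inequalities defining $T_t$ are strict at $\lambda^t$ for small $t$.

Let $S$ be the set of indices $i\ge1$ with $f_i^t(\lambda^t)=\Psi_t(\lambda^t)$. Then $\lambda^t\in V_S$, so $|S|\le n$. Near $\lambda^t$, the real part of $V_S$ is contained in $T_t$, and $\Psi_t$ coincides on it with $f_i^t$ for $i\in S$. Thus $\lambda^t$ is a critical point of this polynomial on $V_S$.

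\emph{Step 3: the arc.} The set $S$ is the same along some sequence $t_a\to0$. For this $S$, the critical points are the solutions of a system of polynomial equations in $(\lambda,t)$ with real coefficients. For each small complex $t\ne0$, this system has at most $R(n,D)$ solutions.

Its real solutions with small $t>0$ form finitely many graphs of semialgebraic functions of $t$. One of these graphs contains infinitely many of the points $(\lambda^{t_a},t_a)$. By Puiseux's theorem it has the form
$$
t=\varepsilon^k,\qquad\lambda=\lambda(\varepsilon)\qquad(\varepsilon>0),
$$
where $\lambda(\varepsilon)$ is a real convergent series with $\lambda(0)=0$. Take $k$ minimal.

The equations remain true for complex $\varepsilon$. By minimality, the $k$ series $\lambda(\zeta\varepsilon)$, $\zeta^k=1$, are distinct. For small $\varepsilon\neq0$ they give $k$ distinct solutions with the same $t$, so $k\le R(n,D)$.

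Finally, $f_0^t=0$ gives $v_1(\lambda(\varepsilon))=\varepsilon^k+O(\varepsilon^{2k})$. Each $\xi_j$ is meromorphic in $\varepsilon$ and tends to $0$ along a sequence, so it has positive order. The arc has therefore order $k$ and leading vector $p$.

The bound $R(n,D)\le(2D-1)^n$ follows from the binomial formula, and the other bound for $R(n,D)$ is obvious.
\end{proof}

\section{The Bautin ideal and the order of bifurcation functions}\label{sec3}

\subsection{From arcs to perturbations}

Let $v_1,\dots,v_N$ generate the Bautin ideal at $\lambda_0$. As in \cite[Section 3]{FGX}, write $F=\sum_jv_j(\lambda)\Phi_j(h,\lambda)$ with analytic $\Phi_j$. Along an arc of order $k$ with leading vector $p$, the Bautin ideal vanishes exactly to order $k$. The bifurcation function is therefore of order $k$, and
\begin{equation}\label{melnikov}
M_k(h)=\sum_{j=1}^Np_j\Phi_j(h,\lambda_0).
\end{equation}
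Complex deformations make sense here, because $F$ extends holomorphically in $\lambda$.

\begin{corollary}\label{dyn}
Suppose that the Bautin ideal satisfies \textup{(H)}, with polynomials of degree at most $D$. Then every bifurcation function is obtained, at order $k$, from a polynomial deformation
$$
\lambda(\varepsilon)=\lambda_0+\lambda^{(1)}\varepsilon+\dots+\lambda^{(k)}\varepsilon^k ,
$$
where $k\le D^{\min(n,m)}$ for complex deformations and $k\le R(n,D)$ for real ones.
\end{corollary}

\begin{proof}
Theorems \ref{complex} and \ref{real} give an arc of the required order with the same leading vector, after a rescaling of $\varepsilon$ in the complex case. The leading vector of an arc of order $k$ depends only on its $k$-jet. Now apply (\ref{melnikov}).
\end{proof}

\begin{example}\label{centers}
Consider all vector fields of degree $d$ of the form
$$
\dot z=(\lambda_1+{\rm i})z+\sum_{2\le j+k\le d}a_{jk}z^j\bar z^k .
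$$
They depend on $n=d^2+3d-3$ real parameters. The Bautin ideal of a center at the origin is generated by $\lambda_1$ and the focal values, and the $j$-th focal value is a polynomial of degree at most $2j$. Suppose that $\lambda_1$ and the first $\mu$ focal values generate this ideal, or merely an ideal with the same integral closure. Then all bifurcation functions are obtained at order at most $(2\mu)^n$ over $\C$, and at most $(4\mu-1)^n$ over $\R$.
\end{example}

\subsection{Every polynomial ideal is a Bautin ideal}

The following elementary model transfers our lower bounds to vector fields.

\begin{proposition}\label{model}
Let $v_1,\dots,v_N$ be real polynomials vanishing at $\lambda_0$, and let $I$ be the ideal of germs which they generate. The Bautin ideal at $\lambda_0$ of
$$
\dot z=z\Big({\rm i}+\sum_{j=1}^Nv_j(\lambda)|z|^{2j-2}\Big)
$$
is $I$. An arc with leading vector $p$ has the bifurcation function $2\pi\sum_jp_jh^{2j-1}$, where $h=|z|$. Hence $k_P^\K$ is exactly the least order at which the function corresponding to $P$ occurs, up to a constant factor.
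\end{proposition}

\begin{proof}
In polar coordinates $dh/d\theta=\sum_jv_jh^{2j-1}$. So $F=2\pi\sum_jv_jh^{2j-1}$, modulo a series with coefficients in $I^2$. This gives the bifurcation function. Since the powers of $h$ are linearly independent, the coefficients of $F$ generate $I$ modulo $I^2$. They generate $I$ by Nakayama's lemma.
\end{proof}

For instance, Example \ref{chain} gives a family of vector fields of degree $2n-1$, with coefficients of degree at most $D$ in $n$ parameters, in which the bifurcation function $h$ first appears at order $D^n$.

\section{Real perturbations beyond the B\'ezout bound}\label{sec4}

We now prove Theorem \ref{lower}. First we find a product of powers of about $3J$ linear forms, whose equality to $1$ forces $J$ successive square roots on real series. Then we replace each linear form by a monomial of degree close to $D$, which contributes a further factor close to $D$ to the order. The monomials are chosen so that the product is a perfect power, and its equation can still be written in degree $D$.

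\subsection{A product of linear forms}

Fix an even integer $J\ge2$, and put
$$
L=3J+2,\qquad A=\tfrac12(J^2+5J+2),\qquad\rho_j=\sqrt{j+1}.
$$
For $s=(s_0,\dots,s_J)$ and $1\le j\le J$, let $r_j=(1+1/\rho_j)s_{j-1}-s_j$. Define
$$
W(s)=\frac{1+s_0}{(1+s_J)^{J+1}}\prod_{j=1}^J\frac{(1+\rho_js_j)(1+\rho_jr_j)}{(1+r_j)^{j+1}}=\prod_{i=1}^L\phi_i(s)^{a_i}.
$$
We number the $L$ affine forms so that $\phi_j=1+\rho_js_j$ for $j\le J$, and $\phi_L=1+s_0$. There are $2J+1\le A$ positive exponents $a_i$. They are all equal to $1$, and $a_L$ is one of them. The negative exponents have sum $-A$.

The next lemma rests on a classical fact: the conics through four points form a pencil containing three pairs of lines. The use of such pencils to obtain curves of critical points is familiar in the theory of hyperplane arrangements, see \cite{CDFV}.

\begin{lemma}\label{gadget}
\begin{itemize}
\item[(i)] Let $s_0\ne0,s_1,\dots,s_J$ be real series of positive order, with $\nu(W(s)-1)>2\nu(s_0)$. Then $\nu(s_J)=2^{-J}\nu(s_0)$.
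\item[(ii)] Every non-zero real convergent series $s_J$ of positive order can be completed by such series $s_0,\dots,s_{J-1}$, so that $W(s)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X_j=(1+s_j)(1+r_j)$ and $Y_j=1+s_{j-1}$. From $\rho_j^2=j+1$ and $s_{j-1}=\frac{\rho_j}{\rho_j+1}(s_j+r_j)$ we get
$$
(1+\rho_js_j)(1+\rho_jr_j)=(j+1)X_j-jY_j .
$$
The product $\prod_jY_j^j(1+s_j)^{-j-1}$ telescopes to $(1+s_0)(1+s_J)^{-J-1}$. With $\theta_j=Y_j/X_j$, it follows that
$$
W=\prod_{j=1}^J\big((j+1)\theta_j^j-j\theta_j^{j+1}\big).
$$
The $j$-th factor equals $1-\frac{j(j+1)}2(\theta_j-1)^2+O((\theta_j-1)^3)$. Moreover
$$
\theta_j-1=-\frac{g_j}{\rho_jX_j},\qquad\text{where}\quad g_j=s_{j-1}+\rho_js_jr_j .
$$
As the series are real, the leading terms of the squares cannot cancel. Hence
$$
\nu(W-1)=2\min_j\nu(g_j).
$$

In case (i) we have $\nu(g_j)>\nu(s_0)$ for all $j$. Suppose by induction that $\nu(s_{j-1})\le\nu(s_0)$. Then
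$$
\nu(s_j)+\nu(r_j)=\nu(s_{j-1})=\nu(s_j+r_j).
$$
Both $\nu(s_j)$ and $\nu(r_j)$ are positive, so both are smaller than $\nu(s_j+r_j)$. They are therefore equal, and $\nu(s_j)=\nu(s_{j-1})/2$. This proves (i).

For (ii), solve the equations $g_j=0$ successively by $s_{j-1}=\rho_js_j^2/(1+(\rho_j+1)s_j)$.
\end{proof}

\subsection{The ideal}

Let $q$ be a large integer and $e=qA$. A \emph{block} consists of variables $y_1,\dots,y_{L+1}$ and of the monomials
$$
u_i=y_i^e\,y_{i+1}\quad(i<L),\qquad u_L=y_1^A\,y_L^e\,y_{L+1}^A\prod_{i=2}^Ly_i^{A-a_{i-1}},
$$
$$
z_+=y_{L+1}\prod_{a_i>0}y_i^{qa_i+1},\qquad z_-=\prod_{a_i<0}y_i^{-qa_i-1}.
$$
All exponents are non-negative and all degrees are at most $e+(L+2)A$. The monomial $z_-$ has degree at most $e$ and involves only $y_1,\dots,y_{L-1}$. Comparing exponents, we find
\begin{equation}\label{root}
\prod_{i=1}^Lu_i^{a_i}=z^A,\qquad\text{where}\quad z=\frac{z_+}{z_-}=y_{L+1}\prod_{i=1}^Ly_i^{qa_i+1}.
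\end{equation}
To the block we attach the polynomials $s_0=u_L-1$ and $s_j=(u_j-1)/\rho_j$, $1\le j\le J$.

Suppose that the $y_i$ are Laurent series and that all $u_i$ have order $0$. Then all $y_i$ are non-zero, $\nu(z)=0$ by (\ref{root}), and
\begin{equation}\label{orders}
\nu(y_i)=(-e)^{i-1}\nu(y_1)\quad(i\le L),\qquad\nu(y_{L+1})=Q\,\nu(y_1),
\end{equation}
where
$$
Q=-\sum_{i=1}^L(qa_i+1)(-e)^{i-1}=\frac{e^L}{A}+O(e^{L-1})\qquad(q\to\infty).
$$
Here we used that $L$ is even and $a_L=1$. We take $q$ so large that $Q\ge2e^{L-1}$.

Now fix $b\ge1$ and $\sigma\ge0$. Take $b$ blocks, marked by upper indices $c=1,\dots,b$, and glue them by $y^{(c)}_{L+1}=y_1^{(c+1)}$. Put $w_0=y^{(b)}_{L+1}$, add variables $w_1,\dots,w_\sigma$, and put $t=w_\sigma$. There are $n=bL+\sigma+1$ variables in all. Denote by $\mathbf y$ the $n-1$ variables other than $t$.

Let $G_2,\dots,G_N$ be the following Laurent polynomials, for all admissible $i$ and $c$:
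\begin{itemize}
\item[(a)] $u_i^{(c)}-1$;
\item[(b)] $\big(u_i^{(c)}-\phi_i(s^{(c)})\big)/t$;
\item[(c)] $\big(z_+^{(c)}-z_-^{(c)}\big)/t$;
\item[(d)] $\big(s_0^{(1)}-y_1^{(1)}\big)/t$ and $\big(s_0^{(c+1)}-s_J^{(c)}\big)/t$;
\item[(e)] $(w_{i-1}^e-w_i)/t$.
\end{itemize}
They are real linear combinations of monomials $\mathbf y^\alpha t^\beta$ with $|\alpha|\le e+(L+2)A$ and $-1\le\beta\le A$. Put
$$
D'=e+(L+2)A+1,\qquad\lambda=(t\mathbf y,t),\qquad v_1=t^{D'},\qquad v_j=t^{D'}G_j\quad(2\le j\le N).
$$
The expression $t^{D'+\beta}\mathbf y^\alpha$ is a monomial in $\lambda$ of degree $D'+\beta$. So the $v_j$ are real polynomials in $\lambda$ of degree at most $D'+A$. They vanish at $\lambda_0=0$.

\begin{proposition}\label{main}
The point $P=[1:0:\dots:0]\in E_0$ is the center of a real arc, and
$$
k_P^\R\ge e^{\sigma+1}(2^JQ)^b .
$$
\end{proposition}

\begin{proof}
An arc with center $P$ is the same as a collection of convergent Laurent series $\mathbf y$, $t\ne0$, such that $t$, $t\mathbf y$ and all the $G_j$ have positive order. Its order is $D'\nu(t)$.

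\emph{Existence.} Start with $s_J^{(b)}=\varepsilon$. By Lemma \ref{gadget}(ii), construct series $s^{(b)},\dots,s^{(1)}$ with $W(s^{(c)})=1$ and $s_J^{(c)}=s_0^{(c+1)}$. Put $y_1^{(1)}=s_0^{(1)}$.

In each block in turn, solve $u_i=\phi_i(s)$ for $y_{i+1}$, where $i<L$, and then solve $z=1$ for $y_{L+1}$. By (\ref{root}) and $W(s)=1$, we also have $u_L=\phi_L(s)$. The polynomials $s_j$ attached to the block thus take the prescribed values. Finally put $w_i=w_{i-1}^e$.

All these series are real. The expressions (a) have positive order, and (b)--(e) vanish. By (\ref{orders}) and $Q\ge2e^{L-1}$, the order of $t$ is positive and exceeds the absolute value of the order of every other variable. So $t\mathbf y$ has positive order as well.

\emph{Lower bound.} Take any real arc with center $P$. By (a), all the $u_i^{(c)}$ have order $0$ and all the $s_j^{(c)}$ have positive order. In particular (\ref{orders}) holds in every block. By (d), the integer $\omega=\nu(y_1^{(1)})$ is positive. By (e) and descending induction, as in Example \ref{chain}, we have $\nu(w_i)=e\,\nu(w_{i-1})$. Hence
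\begin{equation}\label{nut}
\nu(t)=e^\sigma Q^b\omega\ge4\omega .
\end{equation}
In every block,
$$
|\nu(z_-)|\le e\cdot e^{L-2}\nu(y_1)\le\tfrac12\nu(y_{L+1})\le\tfrac12\nu(t).
$$
So (c) gives $\nu(z-1)>\nu(t)/2\ge2\omega$. Together with (\ref{root}) and (b), this yields
$$
\nu\big(W(s^{(c)})-1\big)>2\omega\qquad(1\le c\le b).
$$
By (d) and (\ref{nut}) we have $\nu(s_0^{(1)})=\omega$. Apply Lemma \ref{gadget}(i) to the blocks one after another, using (d) to pass from each block to the next. We obtain $\nu(s_J^{(c)})=2^{-Jc}\omega$ for all $c$. These orders are integers, so $\omega\ge2^{Jb}$. The claim follows from (\ref{nut}) and $D'\ge e$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Given $J$ and a large $D$, choose the largest $q$ with $D'+A\le D$. Then $e=D-O(1)$ and
$$
2^JQ=\Big(\frac{2^J}{A}+o(1)\Big)D^L\qquad(D\to\infty),
$$
where the error terms depend only on $J$.

For $J=6$ we have $L=20$ and $A=34$. With $b=1$ and $\sigma=0$, Proposition \ref{main} gives
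$$
K_\R(21,D)\ge\big(\tfrac{32}{17}+o(1)\big)D^{21}.
$$

Now let $\gamma<\gamma'<2^{1/3}$. Since $(2^J/A)^{1/L}\to2^{1/3}$, we can fix an even $J$ with $2^J/A>\gamma'^L$. There is $D_0$ such that, for $D\ge D_0$, the construction applies, $e\ge D/2$ and $2^JQ\ge(\gamma'D)^L$. For $n>L$ write $n=bL+\sigma+1$ with $0\le\sigma<L$. Then
$$
K_\R(n,D)\ge(D/2)^{\sigma+1}(\gamma'D)^{bL}\ge(2\gamma')^{-L}(\gamma'D)^n .
$$
This is at least $(\gamma D)^n$ as soon as $n\ge n_0$, with $n_0$ independent of $D$. \qed

\section{Conclusion and perspectives}

1. Over $\C$, the finiteness theorem of \cite{FGX} now has its optimal form in terms of degrees, $k_{max}\le D^n$.

2. Over $\R$, the optimal bound is of order $D^n$ for fixed $n$, and $\log\big(K_\R(n,D)/D^n\big)$ is of order $n$ when $n$ and $D$ are large. We have not found the exact exponential rate. Our results place it between $2^{1/3}$ and $2$. The least $n$ for which $K_\R(n,D)>D^n$ for some $D$ is at most $21$, and we have not determined it.

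3. Our bounds are expressed through the degree of generators of the Bautin ideal, up to integral closure. For the family of all vector fields of degree $d$, an explicit bound in terms of $d$ alone would follow from one for the number $\mu$ of Example \ref{centers}. We do not obtain such a bound here.

\end{document}
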